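\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\bR}{\mathbf R}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\aaa}{\mathbf a}
\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title{On the linear algebra of geometric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geometric rank, Tensor rank, Subrank, Spaces of matrices of bounded rank}

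\begin{document}

\begin{abstract}
We give short elementary proofs of the two main theorems of Geng and Landsberg
on geometric rank, correcting the first and strengthening the second. Their list
of concise tensors of geometric rank two needs one more tensor in each
dimension. Their lower bounds on tensor rank extend from geometric rank three to
every geometric rank, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The rank of a matrix has several extensions to tensors, and comparing them is a
recurring task in algebraic complexity theory. Kopparty, Moshkovitz and Zuiddam
\cite{KMZ} introduced the \emph{geometric rank} $GR(T)$, the codimension of the
zero set of the bilinear map given by $T$, as an upper bound for subrank. Geng
and Landsberg \cite{GL} proved two main theorems about it. The first
\cite[Thm.~3.1]{GL} describes the tensors of geometric rank two. The second
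\cite[Thm.~3.3]{GL} says that concise tensors of geometric rank at most three
have large tensor rank $\bR(T)$.

The proofs in \cite{GL} use two lemmas on common factors of the minors of a
matrix of linear forms, the classifications of spaces of matrices of bounded
rank two and three \cite{AL,Atk,EH}, and a case-by-case application of the
substitution method. Geng \cite{Geng} later took the analysis of minors further
and classified the tensors of geometric rank three. None of these structure
results is assumed here. We obtain:

\begin{itemize}
\item A direct proof of the classification in geometric rank two
(Theorem~\ref{two}). One assertion of \cite[Thm.~3.1]{GL}, the number of concise
tensors, is false as stated. In $\BC^m\ot\BC^m\ot\BC^m$ there are three for
$m=3$ and two for $m>3$, rather than two and one. We prove the corrected count,
and all the other assertions as they stand.
\item The inequalities $2\bR(T)+GR(T)\geq\aaa+\bbb+\ccc$ for concise
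$T\in\BC^\aaa\ot\BC^\bbb\ot\BC^\ccc$, and $\bR(T)+GR(T)\geq 2m$ for concise
$1_*$-generic $T\in\BC^m\ot\BC^m\ot\BC^m$ (Theorem~\ref{rank}). They imply
\cite[Thm.~3.3]{GL}, and the second answers \cite[Question~4.3]{GL}.
\end{itemize}

The main simplification is to argue in the opposite direction. Instead of
determining what a tensor of small geometric rank looks like, we start from a
short rank decomposition and read off a large diagonal subtensor. This takes
half a page (\S\ref{rankpf}) and is independent of the classification. The
missing tensor, and examples where the inequalities are equalities, are in
\S\ref{examples}.

\section{Definitions and Notation}

Let $A,B,C$ be complex vector spaces of dimensions $\aaa,\bbb,\ccc$, with bases
$\{a_i\},\{b_j\},\{c_k\}$ and dual bases $\{\alpha_i\},\{\beta_j\},\{\gamma_k\}$.
Angle brackets denote linear span. Contracting $T\in A\ot B\ot C$ with
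$\alpha\in A^*$ gives a matrix $T(\alpha)\in B\ot C$. These matrices form a
linear space $T(A^*)$, and $T(B^*)$, $T(C^*)$ are defined in the same way. A
space of matrices has \emph{bounded rank $r$} if none of its elements has rank
greater than $r$. Two tensors are \emph{isomorphic} if they differ by changes of
bases and a permutation of the factors.

\begin{definition}
$T$ is \emph{concise} if the three contraction maps are injective. When
$\aaa=\bbb=\ccc$, it is \emph{$1_A$-generic} if some $T(\alpha)$ is invertible,
and \emph{$1_*$-generic} if this holds after permuting the factors.
\end{definition}

We display $T(C^*)$ as an $\aaa\times\bbb$ matrix whose entries lie in $C$, that
is, are linear forms on $C^*$. Conciseness then says that the rows are linearly
independent over $\BC$, that the columns are too, and that the entries span $C$.

\begin{definition}
The \emph{rank} $\bR(T)$ is the least number of tensors $u\ot v\ot w$ with sum
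$T$. The \emph{border rank} $\ur(T)$ is the least $r$ for which $T$ is a limit
of tensors of rank at most $r$. The \emph{subrank} $\bQ(T)$ is the largest $q$
for which there are $\xi_j\in A^*$, $\eta_j\in B^*$, $\zeta_j\in C^*$,
$1\leq j\leq q$, with
\begin{equation}\label{diagonal}
T(\xi_j,\eta_k,\zeta_l)=\delta_{jk}\delta_{kl}.
\end{equation}
The \emph{geometric rank} $GR(T)$ is the codimension of the cone
$\hat\Sigma_T=\{(\alpha,\beta)\mid T(\alpha,\beta,\cdot)=0\}$ in
$A^*\times B^*$.
\end{definition}

The only facts about tensors that we quote are the equivalent forms of this
definition \cite[Thms.~3.1 and~3.2]{KMZ}: $GR(T)$ is unchanged when the factors
are permuted, and
\begin{equation}\label{loci}
GR(T)=\min_{r\geq0}\,(r+\codim X_r),\qquad
X_r:=\{\alpha\in A^*\mid\rank T(\alpha)\leq r\}.
\end{equation}
Both come from counting the dimensions of the fibers of $\hat\Sigma_T\to A^*$.
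They are also the starting point of \cite{GL}.

\section{Statements of main results}

Set
\begin{align*}
T_{utriv,m}&=a_1\ot b_1\ot c_1+\sum_{j=2}^m(a_1\ot b_j+a_j\ot b_1)\ot c_j,\\
T_{tri,m}&=a_1\ot b_2\ot c_1+a_2\ot b_1\ot c_2
  +\sum_{j=3}^m(a_1\ot b_j+a_j\ot b_1)\ot c_j,\\
T_{skew}&=\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,
  a_{\sigma(1)}\ot b_{\sigma(2)}\ot c_{\sigma(3)}.
\end{align*}

\begin{theorem}\label{two}\
\begin{enumerate}
\item A tensor $T\in A\ot B\ot C$ has $GR(T)\leq2$ if and only if one of
$T(A^*)$, $T(B^*)$, $T(C^*)$ has bounded rank $2$.
\item Let $m\geq3$. Up to isomorphism, the concise tensors of geometric rank $2$
in $\BC^m\ot\BC^m\ot\BC^m$ are $T_{utriv,m}$, $T_{tri,m}$ and, when $m=3$,
$T_{skew}$. No two of these are isomorphic.
\item $\ur(T_{utriv,m})=m$ and $\bR(T_{utriv,m})=2m-1$.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~3.1]{GL} with $T_{tri,m}$ added to the list. The proof is in
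\S\ref{twopf}.

\begin{remark}
The tensor $T_{tri,3}$ is a familiar one. It is the multiplication of upper
triangular $2\times2$ matrices, and the geometric ranks of triangular matrix
algebras are computed in \cite{CGZ}. Two other recent results are close to
Theorem~\ref{two}. Dole\v z\'alek, Pielasa and Wu \cite[\S4]{DPW} study the
tensors for which $r=1$ attains the minimum in \eqref{loci}. Holtrup and Zuiddam
\cite[\S2]{HZ} deduce from \cite{AL,EH} that a concise tensor in
$\BC^m\ot\BC^m\ot\BC^m$, $m\geq3$, with $T(C^*)$ of bounded rank $2$ is either
$T_{skew}$ or has invertible elements in both $T(A^*)$ and $T(B^*)$.
\end{remark}

\begin{theorem}\label{rank}
Let $T\in A\ot B\ot C$ be concise. Then
\begin{enumerate}
\item $2\bR(T)+GR(T)\geq\aaa+\bbb+\ccc$,
\item $\bR(T)+GR(T)\geq\aaa+\rank T(\alpha)$ for every $\alpha\in A^*$.
\end{enumerate}
Both inequalities also hold with $\bQ(T)$ in place of $GR(T)$.
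\end{theorem}

The proof is in \S\ref{rankpf}.

\begin{corollary}\label{three}
Let $T$ be concise. If $\ccc\geq\bbb$ and $GR(T)\leq3$, then
$\bR(T)\geq\bbb+\lceil\frac{\aaa-1}2\rceil-1$. If $\aaa=\bbb=\ccc=m$ and $T$ is
$1_*$-generic, then $\bR(T)\geq2m-GR(T)$, so $\bR(T)\geq 2m-3$ when
$GR(T)\leq3$.
\end{corollary}

\begin{proof}
For the first claim, (1) gives $\bR(T)\geq\bbb+\frac{\aaa-3}{2}$, and $\bR(T)$
is an integer. For the second, permute the factors so that some $T(\alpha)$ has
rank $m$, and apply (2).
\end{proof}

Corollary~\ref{three} contains \cite[Thm.~3.3]{GL}. That theorem assumes
$\ccc\geq\bbb\geq\aaa>4$ and $GR(T)\leq3$ throughout, and its first bound is
smaller by one.

\begin{remark}
The bound $2m-GR(T)$ has an earlier symmetric counterpart, due to Landsberg and
Teitler \cite{LT}: the Waring rank of a concise cubic form in $m$ variables is
at least $2m$ minus the codimension of the zero set of its gradient.
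\end{remark}

\section{Examples of tensors attaining the bounds}\label{examples}

\begin{example}[The missing tensor]\label{tri}
$T_{tri,m}$ is the structure tensor of the algebra of matrices
$\left(\begin{smallmatrix}x&v\\0&y\end{smallmatrix}\right)$ with $x,y\in\BC$ and
$v\in\BC^{m-2}$. With blank entries equal to zero,
\[
T_{tri,m}(C^*)=\begin{pmatrix}
0&c_1&c_3&\cdots&c_m\\ c_2&&&&\\ c_3&&&&\\ \vdots&&&&\\ c_m&&&&
\end{pmatrix},\qquad
T_{utriv,m}(C^*)=\begin{pmatrix}
c_1&c_2&c_3&\cdots&c_m\\ c_2&&&&\\ c_3&&&&\\ \vdots&&&&\\ c_m&&&&
\end{pmatrix}.
\]
So both tensors are concise, and both spaces have bounded rank $2$. Both tensors
are $1_A$-generic, since $T_{tri,m}(\alpha_1+\alpha_2)$ and
$T_{utriv,m}(\alpha_1)$ are permutation matrices.

The formula for $T_{tri,m}$ has $2m-2$ rank one terms, whereas $T_{utriv,m}$ has
rank $2m-1$. Thus $T_{tri,m}$ is a counterexample to the count in
\cite[Thm.~3.1]{GL}. By Corollary~\ref{three} its rank is exactly $2m-2$. These
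two ranks are also instances of the Alder--Strassen bound \cite{AS}.
\end{example}

\begin{example}[Equality in Theorem~\ref{rank}(2)]
For $2\leq g<m$, let $T$ be the direct sum of $T_{tri,m-g+2}$ and $g-2$ rank one
tensors. It is a concise $1_A$-generic tensor in $\BC^m\ot\BC^m\ot\BC^m$ with
$\bR(T)\leq2m-g$. As $T(C^*)$ has bounded rank $g$, we have $GR(T)\leq g$. Hence
$\bR(T)=2m-g$ and $GR(T)=g$.
\end{example}

\begin{example}[Equality in Theorem~\ref{rank}(1)]
Let $m=2p+1$ and
\[
T=\sum_{i=1}^p\,(a_m\ot b_i\ot c_{p+i}+a_{p+i}\ot b_m\ot c_i
 +a_i\ot b_{p+i}\ot c_m).
\]
This tensor is concise and $\bR(T)\leq3p$. The three equations
$\alpha(a_m)=\beta(b_m)=T(\alpha,\beta,\gamma_m)=0$ define a subset of
$\hat\Sigma_T$, so $GR(T)\leq3$. Since $2\cdot3p+3=3m$, we get $\bR(T)=3p$ and
$GR(T)=3$. Up to relabeling this is \cite[Example~5.10]{GL}, where the printed
value of the rank is too small by one.
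\end{example}

\section{Proofs of main theorems}

We first prove the two facts about spaces of matrices that Theorem~\ref{two}
requires. The proof of Theorem~\ref{rank} uses neither.

\subsection{Spaces of bounded rank one and two}

Both lemmas are classical, the second being a special case of
\cite[Lemma~7]{AL} and \cite[Thm.~1.1]{EH}. We include proofs so that no work
is left to a citation. The device of expanding minors around an element of
maximal rank is due to Flanders \cite{Fla} and Atkinson \cite{Atk}.

\begin{lemma}\label{rankone}
A linear space $E\subset B\ot C$ of bounded rank $1$ lies in $b\ot C$ for some
$b\in B$, or in $B\ot c$ for some $c\in C$.
\end{lemma}

\begin{proof}
We may assume $E\neq0$ and fix $0\neq b\ot c\in E$. An element of $E$ outside
$(b\ot C)\cup(B\ot c)$, added to $b\ot c$, would give a matrix of rank two. So
$E$ lies in this union of two subspaces, and hence in one of them.
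\end{proof}

\begin{lemma}\label{ranktwo}
Let $\aaa=\bbb=\ccc=m\geq3$, let $T$ be concise, and let $T(C^*)$ have bounded
rank $2$. Then either $T(C^*)\subset a\ot B+A\ot b$ for some nonzero $a\in A$
and $b\in B$, or $m=3$ and $T$ is isomorphic to $T_{skew}$.
\end{lemma}

\begin{proof}
By conciseness and Lemma~\ref{rankone}, $T(C^*)$ has an element of rank two.
Choose bases in which it is $\diag(1,1,0,\dots,0)$, and write
$T(C^*)=\left(\begin{smallmatrix}P&Y\\Z&D\end{smallmatrix}\right)$ with $P$ of
size $2\times2$. Let $y$ be a column of $Y$, $z$ a row of $Z$, and $d$ the
corresponding entry of $D$. For all $t\in\BC$,
\[
0=\det\begin{pmatrix}t\Id+P&y\\z&d\end{pmatrix}
 =d\det(t\Id+P)-z\bigl((t+\tr P)\Id-P\bigr)y.
\]
The coefficients of $t^2$, $t$ and $1$ give in turn
\begin{equation}\label{blocks}
d=0,\qquad zy=0,\qquad zPy=0.
\end{equation}
Thus $D=0$. By conciseness the $m-2$ rows of $Z$ are linearly independent over
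$\BC$, and so are the columns of $Y$. Fix a column $y=(f,g)^{\mathsf T}$.

Suppose the linear forms $f,g$ are dependent. Conjugating by a change of the
first two coordinates, we may assume $g=0\neq f$. Then $zy=0$ shows that every
row of $Z$ has the form $z=(0,h)$, with $h\neq0$. Now $zY=0$ shows that the
second row of $Y$ vanishes, and $zPy=hP_{21}f=0$ shows that $P_{21}=0$. So
$T(C^*)$ vanishes outside its first row and second column, which is the first
alternative.

Suppose $f,g$ are independent, hence coprime. Then a row of linear forms that
annihilates $y$ is a scalar multiple of $(-g,f)$. Therefore $m=3$, and after
scaling the last row, $z=(-g,f)$. By coprimality again, $zPy=0$ gives
$Py=\ell y$ for a linear form $\ell$. The rows of $P-\ell\Id$ annihilate $y$, so
they are scalar multiples of $z$. Subtracting these multiples of the last row
from the first two makes $P=\ell\Id$. Finally, negate the first row and exchange
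it with the second:
\[
\begin{pmatrix}\ell&0&f\\0&\ell&g\\-g&f&0\end{pmatrix}\longmapsto
\begin{pmatrix}0&\ell&g\\-\ell&0&-f\\-g&f&0\end{pmatrix}.
\]
The entries span $C$, so $(-f,-g,\ell)$ is a basis of $C$. In this basis the
tensor is $T_{skew}$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}\label{twopf}

\begin{proof}[Proof of (1)]
If one of the three spaces has bounded rank $2$, then $GR(T)\leq2$ by
\eqref{loci} and symmetry. Conversely, let $GR(T)\leq2$. By \eqref{loci}, either
$X_2=A^*$, or $\codim X_0\leq2$, or $\codim X_1=1$. In the first case $T(A^*)$
has bounded rank $2$. In the second, $T\in A'\ot B\ot C$ with $\dim A'\leq2$, so
$T(C^*)$ has bounded rank $2$.

In the third case $X_1$ contains a hypersurface $\{F=0\}$ with $F$ irreducible.
Since $F$ divides a nonzero $2\times2$ minor of $T(A^*)$, it is a linear or a
quadratic form.

If $F=a\in A$ is linear, apply Lemma~\ref{rankone} to the image of the
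hyperplane $a^\perp=\{F=0\}$. Exchanging $B$ and $C$ if necessary,
$T(a^\perp)\subset b\ot C$. Then $T\in a\ot B\ot C+A\ot b\ot C$, so $T(C^*)$ has
bounded rank $2$.

If $F$ is quadratic, take any $\alpha\notin X_1$, so that $F(\alpha)\neq0$. As
$F$ is not a square, it does not vanish identically on the hyperplane
$F$-orthogonal to $\alpha$. Pick $\alpha'$ in that hyperplane with
$F(\alpha')=-F(\alpha)$. Then $F(\alpha\pm\alpha')=0$, so
$2T(\alpha)=T(\alpha+\alpha')+T(\alpha-\alpha')$ has rank at most $2$. Hence
$T(A^*)$ has bounded rank $2$.
\end{proof}

\begin{proof}[Proof of (3)]
Both arguments are standard. Let $T=T_{utriv,m}$. Conciseness gives
$\ur(T)\geq m$, and Strassen's degeneration \cite{Str} gives equality:
\[
T=\lim_{\epsilon\to0}\Bigl[a_1\ot b_1\ot
 \Bigl(c_1-\frac1\epsilon\sum_{j=2}^mc_j\Bigr)
 +\frac1\epsilon\sum_{j=2}^m(a_1+\epsilon a_j)\ot(b_1+\epsilon b_j)\ot c_j\Bigr].
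\]
The formula defining $T$ has $2m-1$ rank one terms. In any decomposition of $T$
into $R$ rank one terms, the first factors span $A$, so some $m-1$ of them form
a basis together with $a_1$. Let $\alpha$ vanish on these $m-1$ vectors, with
$\alpha(a_1)=1$. Then $T(\alpha)$ is triangular with ones on the diagonal, so
$m=\rank T(\alpha)\leq R-(m-1)$.
\end{proof}

\begin{proof}[Proof of (2)]
The listed tensors are concise, and have geometric rank at most $2$ by (1). For
each of them $X_0=\{0\}$, and $X_1\neq A^*$ by Lemma~\ref{rankone}, so the
geometric rank equals $2$ by \eqref{loci}. They are pairwise non-isomorphic.
Indeed $\bR(T_{tri,m})\leq2m-2<\bR(T_{utriv,m})$, and these two tensors are
$1_A$-generic (Example~\ref{tri}), while every contraction of $T_{skew}$ is a
skew-symmetric $3\times3$ matrix, hence singular.

Now let $T$ be concise, of geometric rank $2$, and not isomorphic to $T_{skew}$.
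By (1) and Lemma~\ref{ranktwo}, after permuting the factors and choosing bases
of $A$ and $B$,
\[
T=a_1\ot b_1\ot w+\sum_{j=2}^m(a_1\ot b_j\ot u_j+a_j\ot b_1\ot v_j),
\qquad w,u_j,v_j\in C.
\]
By conciseness, $U=\langle u_2,\dots,u_m\rangle$ and
$V=\langle v_2,\dots,v_m\rangle$ are hyperplanes and $U+V+\langle w\rangle=C$.
By changing bases in $\langle b_2,\dots,b_m\rangle$ and
$\langle a_2,\dots,a_m\rangle$, we can replace $(u_j)$ and $(v_j)$ by any bases
of $U$ and $V$.

If $U=V$, arrange that $u_j=v_j$ for all $j$. In the basis $c_1=w$, $c_j=u_j$
we have $T=T_{utriv,m}$.

If $U\neq V$, then $U+V=C$, so $w=\sum_j(\lambda_ju_j+\mu_jv_j)$ for some
scalars $\lambda_j,\mu_j$. Taking $b_j+\lambda_jb_1$ and $a_j+\mu_ja_1$ as the
new $b_j$ and $a_j$ makes $w=0$. Next arrange that $u_j=v_j$, $3\leq j\leq m$,
is a basis of $U\cap V$. In the basis $c_1=u_2$, $c_2=v_2$, $c_j=u_j$
($j\geq3$) we have $T=T_{tri,m}$.
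\end{proof}

\begin{remark}
The case $U\neq V$ is the one omitted in \cite[\S6.4]{GL}, where the
off-diagonal entries of the distinguished row and column are taken to lie in a
common hyperplane.
\end{remark}

\subsection{Proof of Theorem \ref{rank}}\label{rankpf}

We combine two old ideas. Choosing linear forms that kill terms of a
decomposition is the basic step of the substitution method; see
\cite[Appendix~B]{AFT}. Relating the rank of a combination of rank one matrices
to common independent sets of two families of vectors is familiar from matroid
intersection; see Lov\'asz \cite{Lov}.

\begin{proof}
Write $T=\sum_{i=1}^Ru_i\ot v_i\ot w_i$ with $R=\bR(T)$. By conciseness the
$u_i$ span $A$, the $v_i$ span $B$, and the $w_i$ span $C$. Call
$I\subset\{1,\dots,R\}$ \emph{independent} if both $(v_i)_{i\in I}$ and
$(w_i)_{i\in I}$ are linearly independent. We claim that for such $I$,
\begin{equation}\label{key}
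GR(T)\geq\bQ(T)\geq\aaa-(R-|I|).
\end{equation}

The quotient $A/\langle u_i\mid i\notin I\rangle$ has dimension at least
$\aaa-(R-|I|)$ and is spanned by the images of the $u_i$ with $i\in I$. Choose
$J\subset I$ so that the images of the $u_j$, $j\in J$, form a basis. Let
$(\xi_j)_{j\in J}$ be the dual basis, regarded as elements of $A^*$ that vanish
on $u_i$ for all $i\notin I$. As $I$ is independent, for each $j\in J$ there are
$\eta_j\in B^*$ and $\zeta_j\in C^*$ with $\eta_j(v_i)=\zeta_j(w_i)=\delta_{ij}$
for all $i\in I$. Then for $j,k,l\in J$,
\[
T(\xi_j,\eta_k,\zeta_l)=\sum_{i\in I}\xi_j(u_i)\,\delta_{ik}\delta_{il}
=\delta_{jk}\delta_{kl}.
\]
So $\bQ(T)\geq|J|$, which gives the second inequality in \eqref{key}.

The first inequality is due to \cite{KMZ} and is seen directly as follows. Given
\eqref{diagonal}, the pairs $(\alpha,\beta)=(\sum t_j\xi_j,\sum t_j\eta_j)$ form
a $q$-dimensional linear space on which $T(\alpha,\beta,\zeta_l)=t_l^2$. This
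space meets the cone $\hat\Sigma_T$ only at the origin, so
$\codim\hat\Sigma_T\geq q$.

To prove (1), choose a basis of $B$ among the $v_i$ and a basis of $C$ among the
$w_i$. The indices used by both form an independent set $I$ with
$|I|\geq\bbb+\ccc-R$. Apply \eqref{key}.

To prove (2), let $\rho=\rank T(\alpha)$, and let $V,W$ be the matrices with
columns $v_i$ and $w_i$, so that
\[
T(\alpha)=V\diag\bigl(\alpha(u_1),\dots,\alpha(u_R)\bigr)W^{\mathsf T}.
\]
By the Cauchy--Binet formula, a nonzero $\rho\times\rho$ minor of $T(\alpha)$,
with row set $K$ and column set $L$, equals
$\sum_{|I|=\rho}\det V_{K,I}\,\det W_{L,I}\prod_{i\in I}\alpha(u_i)$. Some term
is nonzero, and its index set $I$ is independent of size $\rho$. Apply
\eqref{key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Alder and V.~Strassen, \emph{On the algorithmic complexity of
associative algebras}, Theoret. Comput. Sci. \textbf{15} (1981), 201--211.

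\bibitem{AFT} B.~Alexeev, M.~Forbes, and J.~Tsimerman, \emph{Tensor rank: some
lower and upper bounds}, 26th IEEE Conference on Computational Complexity, 2011;
arXiv:1102.0072.

\bibitem{Atk} M.~D. Atkinson, \emph{Primitive spaces of matrices of bounded
rank. II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983), 306--315.

\bibitem{AL} M.~D. Atkinson and S.~Lloyd, \emph{Primitive spaces of matrices of
bounded rank}, J. Austral. Math. Soc. Ser. A \textbf{30} (1980/81), 473--482.

\bibitem{CGZ} C.-Y. Chang, F.~Gesmundo, and J.~Zuiddam, \emph{Border subrank of
higher order tensors and algebras}, arXiv:2604.19872.

\bibitem{DPW} M.~Dole\v z\'alek, P.~Pielasa, and D.~Wu, \emph{On degenerate
geometric rank}, arXiv:2607.18898.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Vector spaces of matrices of low
rank}, Adv. Math. \textbf{70} (1988), 135--155.

\bibitem{Fla} H.~Flanders, \emph{On spaces of linear transformations with
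bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Geng} R.~Geng, \emph{Geometric rank and linear determinantal
varieties}, arXiv:2201.03615.

\bibitem{GL} R.~Geng and J.~M. Landsberg, \emph{On the geometry of geometric
rank}, arXiv:2012.04679. Statements and numbering are cited from the arXiv
version.

\bibitem{HZ} A.~Holtrup and J.~Zuiddam, \emph{Concise tensors with maximal
symmetries}, arXiv:2609.17280.

\bibitem{KMZ} S.~Kopparty, G.~Moshkovitz, and J.~Zuiddam, \emph{Geometric rank
of tensors and subrank of matrix multiplication}, Discrete Anal. (2023), Paper
No.~1; arXiv:2002.09472.

\bibitem{LT} J.~M. Landsberg and Z.~Teitler, \emph{On the ranks and border ranks
of symmetric tensors}, Found. Comput. Math. \textbf{10} (2010), 339--366.

\bibitem{Lov} L.~Lov\'asz, \emph{Singular spaces of matrices and their
application in combinatorics}, Bol. Soc. Brasil. Mat. \textbf{20} (1989),
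87--99.

\bibitem{Str} V.~Strassen, \emph{Relative bilinear complexity and matrix
multiplication}, J. Reine Angew. Math. \textbf{375/376} (1987), 406--443.

\end{thebibliography}

\end{document}
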